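# Equilibrium measures for anisotropic exponential energies: an elementary proof of smoothness and positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kachaiev, Burger, Korolev, Kabri and Roith recently showed that, for every symmetric positive definite matrix $D$, the minimizer of the interaction energy with kernel $e^{x^\top Dy}$ on the sphere has a smooth, strictly positive density. We give a short proof that needs neither stochastic analysis nor the theory of elliptic boundary value problems. It rests on two facts: every polynomial is the potential of a measure, and the kernel commutes with the operator $\Delta_{\mathbb S}+\|Dx\|^2$. We also recover their description of the minimizer as a Brownian exit law.

## 1 Introduction

In mean-field models of self-attention, tokens are particles on a sphere, and for suitable weights their distribution follows a gradient flow of an interaction energy (Sander et al., 2022; Geshkovski et al., 2025; Burger et al., 2025). When the interaction is repulsive, one expects the ground state to spread over the whole sphere. Rotational symmetry explains this in the isotropic case, but is not available for a general interaction matrix.

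We consider the energy

$$
\mathcal E_D(\mu):=\frac12\iint K_D(x,y)\,\mu(\mathrm dx)\,\mu(\mathrm dy),\qquad K_D(x,y):=e^{x^\top Dy},
$$

on Borel probability measures on $\mathbb S^{d-1}$. Throughout, $d\ge2$ and $D\in\mathbb R^{d\times d}$ is symmetric and positive definite.

Burger et al. (2025) conjectured that the minimizer $\mu_D$ has full support. Kachaiev et al. (2026, Theorems 6 and 8) proved more: $\mu_D$ is the conditional exit law of a killed Brownian motion, and it has a smooth, strictly positive density. Theirs is the only earlier proof we know of. To pass from the exit law to the density, it uses Schauder's existence theorem for the Dirichlet problem, the Feynman–Kac formula, the existence of a Green function with its representation formula, regularity up to the boundary, and Hopf's lemma. The proof below uses none of these.

**Main contributions and structure of the paper.**

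- We note that the kernel commutes with a second-order differential operator that preserves polynomials (Section 2).
- We show by a separation argument that each polynomial is the potential of a measure bounded above by a multiple of $\mu_D$. This also constructs $\mu_D$ (Section 3.1).
- We deduce smoothness from a recursion for spherical harmonic coefficients, and positivity from a recursion for averages of the density (Section 3.2).

The external inputs are the Hahn–Banach and Riesz theorems, weak compactness of measures, polynomial approximation, and basic properties of spherical harmonics. Optional stopping appears only in the identification of the exit law, on which the density theorem does not depend.

Several ingredients have earlier sources. From Kachaiev et al. (2026) we take the idea of seeking a constant potential through the equation $\Delta u=u$ on an ellipsoid, and the martingale computation in Theorem 4. Obtaining measures from a maximum principle by duality is standard in potential theory (cf. Cole and Ransford, 2001). Up to sign and normalization, our differential operator is the Hamiltonian of the quantum Neumann model (Babelon and Talon, 1992). For $d=2$, the commutation underlies the classical integral equations for Mathieu functions (Whittaker and Watson, 1927, Chapter XIX), and the same device is familiar from Slepian and Pollak (1961). The averages used for positivity are the de la Vallée Poussin means, whose recurrence is classical (cf. Berens and Li, 1993). Our contribution is to combine the commutation with polynomial potentials, so that they replace the boundary theory.

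**Notation.** We write $\mathbb S=\mathbb S^{d-1}$ for the unit sphere, $\mathbb B$ for the open unit ball, $\sigma$ for the normalized surface measure, and $\Delta_{\mathbb S}$ for the Laplace–Beltrami operator. Measures are real, finite and Borel. A polynomial on $\mathbb S$ is the restriction of a real polynomial on $\mathbb R^d$; such functions are dense in $C^\infty(\mathbb S)$. The action of a measure or distribution $\rho$ on a test function $\varphi$ is $\langle\rho,\varphi\rangle$.

## 2 Properties of the variational problem

This section records two properties of the kernel. The first reduces the minimization to finding a constant potential, and the second is the source of regularity. The *potential* of a real distribution $\rho$ on $\mathbb S$ is the smooth function

$$
U_\rho(x):=\langle\rho,K_D(x,\cdot)\rangle,\qquad x\in\mathbb S.
$$

**Proposition 1 (Uniqueness).** *The map $\rho\mapsto U_\rho$ is injective. A probability measure with constant potential is the unique minimizer of $\mathcal E_D$.*

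*Proof.* For a multi-index $\alpha$, put $\varphi_\alpha(x):=(D^{1/2}x)^\alpha/\sqrt{\alpha!}$. The exponential series gives $K_D(x,y)=\sum_\alpha\varphi_\alpha(x)\varphi_\alpha(y)$, with uniform convergence of all derivatives on $\mathbb S\times\mathbb S$. Hence

$$
\langle\rho,U_\rho\rangle=\sum_\alpha\langle\rho,\varphi_\alpha\rangle^2.
$$

The $\varphi_\alpha$ span the polynomials, so this sum is positive unless $\rho=0$. Injectivity follows.

If $\mu\ne\mu'$ are probability measures and $U_\mu$ is constant, then $\rho:=\mu'-\mu$ satisfies $\langle\rho,U_\mu\rangle=0$. Therefore $\mathcal E_D(\mu')-\mathcal E_D(\mu)=\frac12\langle\rho,U_\rho\rangle>0$. ∎

**A commuting operator.** Define

$$
L:=\Delta_{\mathbb S}+V,\qquad V(x):=\|Dx\|^2.
$$

This operator maps polynomials to polynomials. It is symmetric in $L^2(\sigma)$ and acts on distributions by $\langle L\rho,\varphi\rangle:=\langle\rho,L\varphi\rangle$.

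A linear function $s(x)=a^\top x$ satisfies $\|\nabla_{\mathbb S}s\|^2=\|a\|^2-s^2$ and $\Delta_{\mathbb S}s=-(d-1)s$. For smooth $F$, the chain rule thus gives

$$
\Delta_{\mathbb S}F(s)=(\|a\|^2-s^2)F''(s)-(d-1)sF'(s). \tag{1}
$$

**Proposition 2 (Commutation).** *Every distribution $\rho$ satisfies $U_{L\rho}=LU_\rho$.*

*Proof.* Apply (1) with $a=Dy$, $s=x^\top Dy$ and $F=\exp$:

$$
L_xK_D(x,y)=\bigl(\|Dx\|^2+\|Dy\|^2-s^2-(d-1)s\bigr)e^s.
$$

The right-hand side is symmetric in $x$ and $y$, so $L_xK_D=L_yK_D$. Now apply $\rho$ in the variable $y$. ∎

## 3 Properties of the minimizer

We first construct the minimizer and identify it with an exit law. We then turn to its density.

### 3.1 Construction and probabilistic representation

Informally, a superposition of the functions $z\mapsto e^{x^\top z}$, $x\in\mathbb S$, cannot have a negative interior minimum. By duality, positive mass inside the ellipsoid $D\mathbb B$ can be replaced by positive mass on its boundary without changing the integrals of these functions. A radial bump then yields a constant potential, and its derivatives yield all polynomials.

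**Proposition 3 (Polynomial potentials).** *There is a measure $\nu_D\ge0$ on $\mathbb S$ with $U_{\nu_D}=1$. For every polynomial $p$, there are a signed measure $\rho_p$ and a constant $C_p\ge0$ such that*

$$
U_{\rho_p}=p,\qquad \rho_p\le C_p\,\nu_D. \tag{2}
$$

*Proof.* Let $\mathcal C\subset C(\mathbb S)$ be the convex cone of potentials of nonnegative measures. This cone is closed. Indeed, if $U_{\nu_j}\to g$ uniformly with $\nu_j\ge0$, the masses of the $\nu_j$ are bounded because $\min K_D>0$. A subsequence then converges weakly to some $\nu\ge0$, and $U_\nu=g$.

Fix an open ball $B\subset D\mathbb B$ centered at the origin. For a bounded continuous function $f$ on $B$, set

$$
\widehat f(x):=\int_B e^{x^\top z}f(z)\,\mathrm dz,\qquad x\in\mathbb S.
$$

If $f$ is radial, then $\widehat f$ is constant. We claim that

$$
f\ge0\quad\Longrightarrow\quad\widehat f\in\mathcal C. \tag{3}
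$$

Otherwise, the Hahn–Banach and Riesz theorems provide a signed measure $\eta$ on $\mathbb S$ that is nonnegative on $\mathcal C$ and satisfies $\langle\eta,\widehat f\rangle<0$. The smooth function $u(z):=\int e^{x^\top z}\,\eta(\mathrm dx)$ on $\mathbb R^d$ then has the properties

$$
\Delta u=u,\qquad u(Dy)=\langle\eta,U_{\delta_y}\rangle\ge0\quad(y\in\mathbb S),\qquad\int_Buf\,\mathrm dz<0.
$$

By the last two, the minimum of $u$ on $D\overline{\mathbb B}$ is negative and is attained at an interior point. There $0\le\Delta u=u<0$, a contradiction. This proves (3).

Choose a nonnegative radial $\chi\in C_c^\infty(B)$, scaled so that $\widehat\chi=1$. Applying (3) to $\chi$ gives $\nu_D$.

Given $p$, let $f:=p(-\nabla)\chi$. Integration by parts gives $\widehat f=p\widehat\chi=p$. The nonnegative function $\|f\|_\infty-f$ on $B$ therefore has transform $C_p-p$ for some constant $C_p\ge0$. By (3), $C_p-p=U_\nu$ for a measure $\nu\ge0$, and $\rho_p:=C_p\nu_D-\nu$ satisfies (2). ∎

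Since $U_{\nu_D}=1$, the mass $M_D:=\nu_D(\mathbb S)$ is positive. By Proposition 1, the energy $\mathcal E_D$ has the unique minimizer

$$
\mu_D=\nu_D/M_D.
$$

We include the next result in order to cover the full statement of Kachaiev et al. (2026). The argument is theirs.

**Theorem 4 (Exit law).** *Let $W$ be a standard Brownian motion in $\mathbb R^d$ with $W_0=0$, and let $\tau$ be the first exit time of $X_t:=\sqrt2D^{-1}W_t$ from $\mathbb B$. If $\zeta$ is an independent exponential variable of rate one, then*

$$
\mu_D(A)=\mathbb P(X_\tau\in A\mid\tau<\zeta)\qquad\text{for all Borel }A\subseteq\mathbb S.
$$

*Proof.* Brownian paths are continuous and almost surely unbounded, so $\tau<\infty$ and $X_\tau\in\mathbb S$ almost surely. By independence,

$$
\nu(A):=\mathbb P(X_\tau\in A,\ \tau<\zeta)=\mathbb E\bigl[e^{-\tau}\mathbf 1_A(X_\tau)\bigr].
$$

For $x\in\mathbb S$, the martingale $\exp(\sqrt2\,x^\top W_t-t)=e^{-t}K_D(x,X_t)$ is bounded up to time $\tau$. Optional stopping gives $U_\nu(x)=1$. Thus $\nu=\nu_D$ by Proposition 1, and dividing by the total mass proves the claim. ∎

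### 3.2 Smoothness and positivity of the density

By Proposition 2, the distributions $L\rho_p$ and $\rho_{Lp}$ both have potential $Lp$. Proposition 1 therefore gives

$$
L\rho_p=\rho_{Lp}\quad\text{for every polynomial }p,\qquad\rho_1=\nu_D. \tag{4}
$$

In other words, $L$ can be applied to $\nu_D$ any number of times and the result is still a measure. This will give smoothness. A single application of $L$, combined with the inequality in (2), will give positivity.

**Tools and notation.** Let $\mathcal Y_n$ be the finite-dimensional space of spherical harmonics of degree $n$, and put $\lambda_n:=n(n+d-2)\ge n^2$. We write $\|\cdot\|_2$ for the norm of $L^2(\sigma)$. We use two standard facts (Stein and Weiss, 1971, Chapter IV; Seeley, 1966).

- **(H1)** The spaces $\mathcal Y_n$ are mutually orthogonal, $\Delta_{\mathbb S}=-\lambda_n$ on $\mathcal Y_n$, and $\mathcal Y_0\oplus\dots\oplus\mathcal Y_n$ is the space of polynomials of degree at most $n$.
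- **(H2)** For $k\ge0$ and $Y\in\mathcal Y_n$, one has $\|Y\|_{C^k}\le c_{k,d}(1+n)^{k+d}\|Y\|_2$.

The crude bound (H2) holds because $\|Y\|_\infty^2\le(\dim\mathcal Y_n)\|Y\|_2^2$ and each rotation field $x_i\partial_j-x_j\partial_i$ maps $\mathcal Y_n$ to itself with norm at most $\sqrt{\lambda_n}$.

**Theorem 5 (Density of the minimizer).** *There is a strictly positive function $w_D\in C^\infty(\mathbb S)$ such that*

$$
\mu_D(\mathrm dy)=\frac{w_D(y)}{M_D}\,\sigma(\mathrm dy),\qquad M_D=\int w_D\,\mathrm d\sigma.
$$

*Proof.* **Smoothness.** For a polynomial $p$, let

$$
a_n(p):=\max\bigl\{|\langle\rho_p,Y\rangle|:\ Y\in\mathcal Y_n,\ \|Y\|_2=1\bigr\}.
$$

Since $\rho_p$ is a finite measure, (H2) gives $a_n(p)=O(n^d)$. Implied constants may depend on $p$.

Take $n\ge2$ and $Y\in\mathcal Y_n$ with $\|Y\|_2=1$. Testing (4) against $Y$ gives

$$
\lambda_n\langle\rho_p,Y\rangle=\langle\rho_p,VY\rangle-\langle\rho_{Lp},Y\rangle.
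$$

The polynomial $VY$ has degree at most $n+2$. It is orthogonal to every polynomial $q$ of degree less than $n-2$, because $Vq$ has degree less than $n$. Thus $VY\in\mathcal Y_{n-2}\oplus\dots\oplus\mathcal Y_{n+2}$, and each of its components has norm at most $\|V\|_\infty$. It follows that

$$
n^2a_n(p)\le a_n(Lp)+\|V\|_\infty\sum_{|m-n|\le2}a_m(p).
$$

Recall that $Lp$ is again a polynomial. So if $a_n(p)=O(n^r)$ for every polynomial $p$, then $a_n(p)=O(n^{r-2})$ for every polynomial $p$. By induction, $a_n(1)$ decays faster than any power of $n$.

Let $Y_n\in\mathcal Y_n$ be defined by $\int Y_nY\,\mathrm d\sigma=\langle\nu_D,Y\rangle$ for all $Y\in\mathcal Y_n$. Then $\|Y_n\|_2=a_n(1)$, so by (H2) the series $w_D:=\sum_nY_n$ converges in every $C^k(\mathbb S)$. The measures $w_D\sigma$ and $\nu_D$ agree on polynomials and hence coincide. In particular, $w_D\ge0$.

**Positivity.** Since $L1=V$, relations (4) and (2) give $L\nu_D=\rho_V\le C_V\nu_D$. As $Vw_D\ge0$, we obtain

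$$
\Delta_{\mathbb S}w_D\le C_Vw_D. \tag{5}
$$

Fix $y\in\mathbb S$, write $s=y^\top x$, and let $k_n$, $n\ge0$, be the probability density with respect to $\sigma$ that is proportional to $(1+s)^n$. For $n\ge1$, formula (1) gives

$$
\Delta_{\mathbb S}(1+s)^n=n(2n+d-3)(1+s)^{n-1}-\lambda_n(1+s)^n.
$$

Hence $\Delta_{\mathbb S}k_n+\lambda_nk_n$ is a multiple of $k_{n-1}$. Integrating over $\mathbb S$ identifies the factor as $\lambda_n$, so

$$
\Delta_{\mathbb S}k_n=\lambda_n(k_{n-1}-k_n).
$$

By (5), the averages $m_n:=\int k_nw_D\,\mathrm d\sigma$ therefore satisfy

$$
\lambda_n(m_{n-1}-m_n)=\int k_n\,\Delta_{\mathbb S}w_D\,\mathrm d\sigma\le C_Vm_n,
$$

that is, $m_n\ge m_{n-1}/(1+C_V/\lambda_n)$. We have $m_0=M_D$. Moreover $m_n\to w_D(y)$, because $w_D$ is continuous and the nonnegative function $1+s$ attains its maximum only at $y$. Consequently,

$$
w_D(y)\ge M_D\prod_{n\ge1}\Bigl(1+\frac{C_V}{n^2}\Bigr)^{-1}\ge M_D\,e^{-\pi^2C_V/6}>0. \tag{6}
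$$

∎

*Remark.* Kachaiev et al. (2026) obtain the density as a Poisson kernel. That interpretation can be recovered afterwards. If $u\in C^2(\overline{\mathbb B})$ solves $\operatorname{Tr}(D^{-2}\nabla^2u)=u$, Itô's formula shows that $e^{-t}u(X_t)$, stopped at $\tau$, is a bounded martingale. The proof of Theorem 4 then gives $u(0)=\int u\,w_D\,\mathrm d\sigma$.

**Full support.** The bound (6) does not depend on $y$. It therefore contains the statement conjectured by Burger et al. (2025) and first proved by Kachaiev et al. (2026, Corollary 9).

**Corollary 6.** *With $c_D:=e^{-\pi^2C_V/6}>0$, one has $\mu_D\ge c_D\,\sigma$. Hence $\operatorname{supp}\mu_D=\mathbb S^{d-1}$.*
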